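\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\logic}{\textsf{EQSMT}}
\newcommand{\ite}{\mathsf{ite}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\Mm}{\mathcal{M}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{A Short Decidability Proof for \logic\ Using Lookup Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Madhusudan,
Mathur, Saha and Viswanathan that \logic, an $\exists^*\forall^*$
fragment of many-sorted second order logic, is decidable whenever each
background theory has a decidable first-order $\exists^*\forall^*$
satisfiability problem. We replace every function variable, existential
or universal, by a finite lookup table whose entries are first-order
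variables. This single substitution needs no side constraints, and takes
the place of three successive encodings in the original proof. The
resulting first-order sentence then splits into one query per sort.
\end{abstract}

\section{Introduction}

Program synthesis asks for a program that behaves correctly on every
input~\cite{sygus}. In logic this is an $\exists^*\forall^*$ question,
and both blocks of quantifiers naturally involve functions. The program
is a labeling of a syntax tree, and its input may be a heap with pointer
fields.

Madhusudan, Mathur, Saha and Viswanathan~\cite{mmsv} designed the logic
\logic\ for such questions. It has a \emph{foreground} sort with no
structure, and several \emph{background} sorts, each with its own theory.
Its sentences have the form
\begin{equation}\label{eq:full}
(\exists \vec{x})(\exists \vec{R})(\exists \vec{F})
(\forall \vec{y})(\forall \vec{P})(\forall \vec{G})\,\psi,
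\end{equation}
where $\psi$ is quantifier-free and
\begin{itemize}
\item $\vec{x}$ and $\vec{y}$ are first-order variables of arbitrary sorts;
\item the relation variables $\vec{R}$ and function variables $\vec{F}$
  take only foreground arguments, and each of $\vec{F}$ returns values in
  a background sort;
\item the relation variables $\vec{P}$ and function variables $\vec{G}$
  have arbitrary types.
\end{itemize}
Their main theorem is that satisfiability of these sentences can be
decided by black-box calls to first-order $\exists^*\forall^*$ solvers
for the separate background theories.

This paper gives a simpler proof of that theorem, in its full generality.
The idea is that \emph{neither block of quantifiers needs any functions
other than lookup tables of bounded size}. A counterexample consults each
universal function at only a few arguments. A witness needs only a few
foreground elements, and so each existential function has only a few
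arguments. Since a table is a tuple of first-order variables, the
sentence becomes first-order and keeps its $\exists^*\forall^*$ prefix.

\subsection*{Salient aspects of the proof}

\noindent\textbf{One substitution for both blocks:}
The proof in~\cite{mmsv}, the only earlier one we know of, removes
functions in three stages. It adds a formula $\psi_{\mathsf{restrict}}$
that confines foreground terms to named elements. It then simulates each
existential function by a new universal function, under a guard
$\psi_{\mathsf{emulate}}$. Finally it removes universal functions under
an Ackermann guard $\psi_{\mathsf{ack}}$. Each stage has its own
correctness lemma. We apply one rule to all function variables, prove one
lemma about it, and use none of these three formulae.

\medskip
\noindent\textbf{No consistency conditions:}
When function values are named by variables, one must ensure that equal
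arguments receive equal values, and this is easy to get wrong (see
Section~\ref{sec:related}). A table is read by taking the first matching
row. Hence \emph{every} way of filling it in defines a function, and
there is nothing to ensure.

\medskip
\noindent\textbf{What is retained:}
As in~\cite{mmsv}, we view relations as Boolean functions, shrink the
foreground universe, and end by separating the sorts. The shrinking is
now just the passage to a substructure for a universal first-order
formula. The separation is read off a truth table, without clause normal
forms or contracts between solvers.

\section{Motivating Lookup Tables}

Consider first a universal function over the integers, as in the false
sentence
\[
(\forall z:\mathbb{Z})(\forall G:\mathbb{Z}\to\mathbb{Z})\;
G(G(z))=G(z).
\]
It is refuted by $z=0$ and the successor function. The refutation uses
only the entries $0\mapsto 1$ and $1\mapsto 2$. Thus the sentence remains
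false when $G$ ranges only over the two-row tables
\[
t\;\mapsto\;\text{if } t=a_1 \text{ then } b_1
\text{ else if } t=a_2 \text{ then } b_2 \text{ else } b_0,
\]
that is, when $\forall G$ is replaced by $\forall a_1,a_2,b_0,b_1,b_2$.

Now consider an existential function that assigns distinct numbers to the
elements of the foreground sort $\sigma_0$:
\[
(\exists x_1,x_2:\sigma_0)(\exists F:\sigma_0\to\mathbb{Z})
(\forall y,y':\sigma_0)\;
\big(x_1\neq x_2\wedge (F(y)=F(y')\Rightarrow y=y')\big).
\]
On a large foreground universe, no two-row table is injective. However,
any model can be cut down to the two elements $x_1,x_2$, and there $F$ is
a two-row table. So the same replacement, applied to $\exists F$, loses
some models but preserves satisfiability. The general proof consists of
these two observations and a separation of the sorts.

\section{Many-sorted Logic and the \logic\ Fragment}

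\subsection*{Signatures and structures}

We use the setting of~\cite{mmsv}. A \emph{pure signature} has a
foreground sort $\sigma_0$ and background sorts
$\sigma_1,\ldots,\sigma_k$, and each of its function and relation symbols
involves just one sort, which is a background sort. Equality is available
within every sort. Function and relation \emph{variables} may mix sorts,
and range over all functions and relations of their types.

A structure is therefore a tuple $\Mm=(\Mm_0,\ldots,\Mm_k)$ of
single-sorted structures with nonempty, pairwise disjoint universes,
where $\Mm_0$ is a bare set. Any choice of components forms a structure,
after taking disjoint copies.

We allow conditional terms $\ite(c,s,t)$, denoting $s$ if the
quantifier-free formula $c$ holds and $t$ otherwise. They can be removed
effectively from any quantifier-free formula $\chi$. Indeed, for an
innermost occurrence,
\[
\chi[\ite(c,s,t)] \;\Longleftrightarrow\;
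(c\wedge\chi[s])\vee(\neg c\wedge\chi[t]).
\]
Here $c$ has no conditionals, and $\chi[s]$ and $\chi[t]$ each have one
fewer than before, so induction applies.

\subsection*{The logic and the problem}

An \logic\ sentence is a sentence of the form~\eqref{eq:full} over a pure
signature.\footnote{This is the class defined by the grammar
of~\cite{mmsv} and covered by its main theorem. The introduction there
also mentions Boolean combinations. Conjunctions and disjunctions return
to the form~\eqref{eq:full} on renaming variables and pulling out
quantifiers. Negations are outside the fragment.}
For $1\le i\le k$, let $T_i$ be an arbitrary set of first-order sentences
involving only the sort $\sigma_i$, and let $T=\bigcup_{i=1}^k T_i$. The
problem is to determine whether a given \logic\ sentence is
\emph{$T$-satisfiable}, that is, true in some model of $T$.

Following~\cite{mmsv}, we assume that one background sort is the
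two-element sort $\bool$, with constants $\mathsf{true}$ and
$\mathsf{false}$. Adding this sort does not affect satisfiability, and
its theory is decidable. We regard a relation variable $R$ as a
$\bool$-valued function variable, and read the atom $R(\vec{t})$ as
$R(\vec{t})=\mathsf{true}$. Our input is then a sentence
\[
\phi\;=\;(\exists\vec{x})(\exists\vec{F})
(\forall\vec{y})(\forall\vec{G})\,\psi,
\]
in which each of $\vec{F}$ maps foreground tuples to a background sort.
Let $n$ be the number of foreground variables in $\vec{x}$. By adding an
unused variable if necessary, we assume $n\geq 1$.

\section{The Decision Procedure}

We now prove the theorem of Madhusudan, Mathur, Saha and Viswanathan.

\begin{theorem}[\cite{mmsv}]\label{thm:main}
Fix a pure signature and background theories $T_1,\ldots,T_k$. Suppose
that, for each $i$, it is decidable whether a first-order
$\exists^*\forall^*$ sentence over $\sigma_i$ is $T_i$-satisfiable. Then
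it is decidable whether an \logic\ sentence is $T$-satisfiable.
\end{theorem}

Step~1 turns $\phi$ into a first-order $\exists^*\forall^*$ sentence.
Step~2 splits that sentence into queries over the individual sorts.

\subsection*{Step 1: Replacing function variables by tables}

Let $r$ be the largest arity in $\vec{F}$ (or $0$ if $\vec{F}$ is empty).
Let $N$ be the maximum of $n^r$ and the number of occurrences of the
variables $\vec{G}$ in $\psi$.

A \emph{table} for a function variable $H$ consists of fresh first-order
variables: tuples $\vec{a}_1,\ldots,\vec{a}_N$ of the argument sorts of
$H$, and variables $b_0,\ldots,b_N$ of its value sort. To \emph{tabulate}
$H$, replace its quantifier by the same quantifier over its table, and
replace each application $H(\vec{t})$, from the inside out, by
\[
\ite\big(\vec{t}=\vec{a}_1,\,b_1,\;
\ite(\vec{t}=\vec{a}_2,\,b_2,\;\ldots\,
\ite(\vec{t}=\vec{a}_N,\,b_N,\,b_0)\ldots)\big),
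\]
where tuples are compared componentwise.

Under any valuation of the table, this expression defines a total
function of $\vec{t}$, which we call a \emph{table function}. So
tabulating $H$ means exactly that its quantifier is restricted to table
functions. By listing arguments and their values in the first rows, and
filling the remaining entries arbitrarily, we see that
\begin{itemize}
\item[$(*)$] on any set of at most $N$ argument tuples, any function
  agrees with some table function.
\end{itemize}
Let $\phi^{\tab}$ be obtained from $\phi$ by tabulating all of $\vec{G}$
and then all of $\vec{F}$. It is a first-order $\exists^*\forall^*$
sentence.

\begin{lemma}\label{lem:tables}
Every model of $\phi^{\tab}$ is a model of $\phi$. Conversely, every
model of $\phi$ becomes a model of $\phi^{\tab}$ when its foreground
universe is cut down to a suitable nonempty set of at most $n$ elements.
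\end{lemma}

\begin{proof}
Let $(\forall\vec{y}')\,\psi'$ be the result of tabulating $\vec{G}$ in
$(\forall\vec{y})(\forall\vec{G})\,\psi$. These two formulae are
equivalent, in every structure and for all values of $\vec{x}$ and
$\vec{F}$. Indeed, if $\psi$ holds for all functions, it holds for table
functions. Suppose instead that some values of $\vec{y}$ and $\vec{G}$
falsify $\psi$. The evaluation of $\psi$ applies each of $\vec{G}$ to at
most $N$ argument tuples. By $(*)$, we can replace each by a table
function that agrees with it on those tuples. By induction on terms,
every term of $\psi$ keeps its value, so $\psi$ remains false.

Thus $\phi$ says that some $\vec{x}$ and some functions $\vec{F}$ satisfy
$(\forall\vec{y}')\,\psi'$, while $\phi^{\tab}$ says that some $\vec{x}$
and some \emph{table} functions $\vec{F}$ do. This proves the first
claim.

For the second, fix such $\vec{x}$ and $\vec{F}$ in a model of $\phi$.
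Delete all foreground elements except the values of $\vec{x}$, and
restrict $\vec{F}$ accordingly. No function symbol and none of $\vec{F}$
takes foreground values, so what remains is a substructure of the model
expanded by $\vec{F}$. The universal first-order formula
$(\forall\vec{y}')\,\psi'$ therefore still holds. The domain of each of
$\vec{F}$ now has at most $n^r\le N$ tuples, so each is a table function
by $(*)$.
\end{proof}

\subsection*{Step 2: Separating the sorts and calling the solvers}

Remove the conditional terms, and write
$\phi^{\tab}=(\exists\vec{u})(\forall\vec{v})\,\chi$. Let $\vec{u}_i$ and
$\vec{v}_i$ be the variables of sort $\sigma_i$ in $\vec{u}$ and
$\vec{v}$. Since the signature is pure and no function variables remain,
each atom of $\chi$ involves only one sort.

An \emph{$i$-pattern} is a conjunction that contains, for each atom of
$\chi$ of sort $\sigma_i$, either that atom or its negation. (If there is
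no such atom, the only $i$-pattern is the empty conjunction.) Every
valuation of $\vec{u}_i,\vec{v}_i$ satisfies exactly one $i$-pattern. A
choice of one pattern for each sort is a row of the truth table of
$\chi$.

A \emph{box} is a tuple $S=(S_0,\ldots,S_k)$, where $S_i$ is a set of
$i$-patterns. It is \emph{safe} if $\chi$ is true on all rows in
$S_0\times\cdots\times S_k$. For each box and each $i$, define the
single-sorted sentence
\[
\phi^S_i\;=\;(\exists\vec{u}_i)(\forall\vec{v}_i)\bigvee_{p\in S_i}p .
\]

\begin{lemma}\label{lem:boxes}
$\Mm\models\phi^{\tab}$ if and only if there is a safe box $S$ such that
$\Mm_i\models\phi^S_i$ for all $0\le i\le k$.
\end{lemma}

\begin{proof}
Given values for $\vec{u}$, let $Q_i$ be the set of $i$-patterns that
occur as $\vec{v}_i$ ranges over $\Mm_i$. The tuples $\vec{v}_i$ vary
independently, so the rows that occur as $\vec{v}$ varies are exactly
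those in $Q_0\times\cdots\times Q_k$. Hence $(\forall\vec{v})\,\chi$
holds if and only if the box $Q$ is safe.

If $\vec{u}$ witnesses $\phi^{\tab}$, take $S=Q$. Conversely, given $S$,
assemble $\vec{u}$ from witnesses for the sentences $\phi^S_i$. Then
$Q_i\subseteq S_i$ for all $i$, so $Q$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\phi^{\tab}$, and list the finitely many safe boxes using the
truth table of $\chi$. Accept if and only if, for some safe box $S$,
\begin{itemize}
\item $\phi^S_0$ is true in one of the sets $\{1,\ldots,m\}$ with
  $1\le m\le n$, and
\item $\phi^S_i$ is $T_i$-satisfiable for every $1\le i\le k$.
\end{itemize}
The first condition is checked by direct evaluation, and the second is
decidable by hypothesis.

If $\phi$ is $T$-satisfiable, Lemma~\ref{lem:tables} gives a model of
$\phi^{\tab}$ with at most $n$ foreground elements. Its background
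components are unchanged, so it still satisfies $T$. By
Lemma~\ref{lem:boxes}, the procedure accepts. Conversely, if the
procedure accepts, the structures that witness the two conditions
together form a model of $T$. It satisfies $\phi^{\tab}$ by
Lemma~\ref{lem:boxes}, and hence $\phi$ by Lemma~\ref{lem:tables}.
\end{proof}

\section{Related Work}\label{sec:related}

The logic and Theorem~\ref{thm:main} are due to Madhusudan et
al.~\cite{mmsv}, who build on the uninterpreted combinations of theories
of~\cite{natproof}. Our comparisons refer to the corrected arXiv version
of~\cite{mmsv}. As printed, its elimination of existential functions
omits a consistency condition. For a $\bool$-valued $F$, it turns the
unsatisfiable sentence
$(\exists x_1,x_2)(\exists F)\,F(x_1)\neq F(x_1)$ into one of the form
\[
(\exists c_1,c_2)(\exists x_1,x_2)(\forall G)\,
\big((G(x_1)=c_1\wedge G(x_2)=c_2)\Rightarrow\cdots\big),
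\]
which holds vacuously when $x_1=x_2$ and $c_1\neq c_2$. The repair is to
conjoin constraints such as $x_1=x_2\Rightarrow c_1=c_2$. With tables the
issue does not arise.

That a quantifier-free formula depends on only boundedly many values of a
function is the principle behind Ackermann's reduction~\cite{ackermann}.
The closest precedent for Step~1 is the work of Bryant, German and
Velev~\cite{bgv}, who eliminate function applications from
quantifier-free formulae using nested conditionals. Their keys are the
argument terms of the formula. Those terms may contain universal
variables, so we use fresh variables as keys, which lets a table be
quantified in either block. Tables with a default value are a familiar
representation of functions in SMT solving (see, for
example,~\cite{carbonnelle}), and replacing an unknown function by a
parametrized template is an established method of model
finding~\cite{whm}. Our contribution is to observe that, for \logic, one
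template of computable size is complete for both blocks at once.

Cutting a model down to its existential witnesses is the classical
argument for the Bernays--Sch\"onfinkel--Ramsey class~\cite{bs,ramsey}.
Lemma~\ref{lem:boxes} plays the role of the decomposition lemma
of~\cite{mmsv}, and both are elementary instances of the Feferman--Vaught
method~\cite{fv}. Sankaran~\cite{sankaran} gives such decompositions for
general prefix classes. Sturm, Voigt and Weidenbach~\cite{svw} exploit
groups of variables that share no atom, using fingerprints that resemble
our patterns. We claim no novelty for these ideas, and have proved the
instances we need.

\section{Conclusions and Future Work}

The decidability of \logic\ follows from two facts: its function
quantifiers can be restricted to bounded tables, and its sorts can then
be treated independently. The proof also suits synthesis. If the solvers
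return values for the variables $\vec{u}_i$, then these values already
include $\vec{x}$ and the tables that define $\vec{R}$ and $\vec{F}$.

Our aim has been a simple argument, and we claim no gain in running time.
The number of boxes is doubly exponential in the number of atoms of
$\chi$. It would be interesting to see whether a procedure that adds
table rows and patterns only on demand performs well on synthesis
problems.

\end{document}
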